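\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{Strong Stabilizability of Multidimensional Systems is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
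\maketitle

\begin{abstract}
A linear plant is strongly stabilizable if some stable controller stabilizes it.
In one variable, the parity interlacing property characterizes such plants. For
multidimensional ($n$D) systems, criteria are known when there is one input or
one output, while the general case has been open since the late 1990s. We first
prove that a real $n$D plant with coprime fraction $ND^{-1}$ is strongly
stabilizable exactly when $D+CN$ is invertible on the closed polydisc for some
\emph{continuous} matrix $C$ that respects complex conjugation. We then show that
this condition is decidable for any number of variables, inputs and outputs, and
that a polynomial controller can be computed whenever it holds. We also answer in
the negative a question of Xu, Lin, Ying, Saito and Anazawa: the known necessary
condition on minors is not sufficient, even for $2\times2$ plants in two
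variables. One further condition, on the real cube, gives an exact criterion for
$n\le3$, and this criterion fails for $n=4$. Finally, as an application, we
decide whether two $n$D plants have a common stabilizing controller.
\end{abstract}

\section{Introduction}\label{sec:intro}

Multidimensional linear systems have transfer matrices that are rational in
several variables. They model image filters, repetitive processes and systems
with several independent delays. The basic design task is to stabilize such a
plant by feedback. One often wants the controller to be stable as well, for
instance because a failing sensor may open the loop. A plant that admits such a
controller is called \emph{strongly stabilizable}. In one variable, Youla,
Bongiorno and Lu \cite{YBL74} characterized these plants by the parity
interlacing property, and Vidyasagar and Viswanadham \cite{VV82} reduced the
simultaneous stabilization of two plants to the same question.

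In several variables, stabilization by an unrestricted controller is well
understood. Sule \cite{Sule94} and Lin \cite{Lin98} characterized it by the
zeros of the reduced minors of the plant. Stabilizable plants have coprime
fractions, see \cite{BST84,Quadrat06}. In \cite{BCMQ18}, Bouzidi \emph{et al.}
gave an exact algorithm for computing a controller when the reduced minors have
finitely many common zeros.

Much less is known about strong stabilization. In \cite{Shankar94}, Shankar found
a topological obstruction for scalar plants. In \cite{Ying98}, Ying characterized
the strongly stabilizable scalar plants by winding numbers and signs, and Ying, Xu
and Lin \cite{YXL99} gave a computational test. A related scalar criterion for
Banach algebras is due to Corach and Su\'arez \cite{CS85}. In \cite{Ying99}, Ying
obtained necessary conditions for matrix plants. He proved them sufficient for one
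input or one output, and left the remaining case open. In \cite{LYX02}, Lin, Ying
and Xu gave algebraic sufficient conditions for a class of matrix plants.

The question was then recorded by Xu \emph{et al.} \cite{XLYSA04} in the
collection of unsolved problems edited by Blondel and Megretski. Up to
transposition, it reads as follows. Let $P=ND^{-1}$ be a coprime polynomial
fraction. Let $\alpha_0=\det D$, and let $\alpha_1,\dots,\alpha_t$ be the other
maximal minors of $\binom DN$. Consider the \emph{minor condition}:
\begin{equation}\tag{M}\label{eq:M}
s=\alpha_0+\sum_{i=1}^t h_i\alpha_i\ \text{ has no zero in the closed polydisc,
for some real polynomials } h_i .
\end{equation}
If a polynomial matrix $C$ makes $\det(D+CN)$ zero-free there, then \eqref{eq:M}
holds by the Cauchy--Binet formula. Is the converse true? To our knowledge,
neither an exact criterion nor a decision procedure was known for general plants
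with at least two inputs and two outputs, even for $n=2$.

\begin{example}\label{ex:two}
Let $u=4z_1-2$, $v=4z_2$, $f=1-u^2-v^2$ and
\[
D=\begin{pmatrix}u&-v\\ v&u\end{pmatrix},\qquad N=fI_2,\qquad
P=ND^{-1}=\frac{f}{u^2+v^2}\begin{pmatrix}u&v\\-v&u\end{pmatrix}.
\]
The fraction is coprime because $\det D+f=1$, and $P$ is causal because
$\det D(0)=4$. Up to sign, $f^2$, $fu$ and $fv$ are maximal minors, and
\[
\det D+f^2+u\,(fu)+v\,(fv)=1 .
\]
So \eqref{eq:M} holds with $s=1$. Suppose now that a real stable matrix $C$ makes
$D+CN$ invertible on the polydisc. The real disc $u^2+v^2\le1$ lies in the
polydisc. On this disc, the first column of $D+CN$ is a vector field without
zeros, and it equals $(u,v)$ on the boundary circle. This contradicts Brouwer's
theorem. Hence $P$ is not strongly stabilizable, and the question has a negative
answer. (Here $D$ is the classical non-elementary matrix over the circle
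\cite[\S7]{Milnor71}.)
\end{example}

The obstruction in this example is a loop of invertible matrices that cannot be
contracted. In this paper we show that all obstructions are topological, and that
they can all be computed. The main result is the following.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $n$ and $P\in\QQ(z_1,\dots,z_n)^{m\times l}$,
decides whether $P$ is strongly stabilizable. If it is, the algorithm returns a
stabilizing controller with entries in $\QQ[z_1,\dots,z_n]$.
\end{theorem}

Enumerating controllers confirms the positive instances, so the difficulty lies
in the negative ones. Passing to topology does not remove it, because extension
problems for continuous maps are undecidable in general \cite{CKMVW14}. What helps
here is that a group acts simply transitively on the solutions, and that its
components form a nilpotent group. The idea of carrying group generators through
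successive obstructions is used by Filakovsk\'y and Vok\v r\'inek \cite{FV20} to
decide whether two maps are homotopic. Our problem does not have that form, since
the homotopy type of the target changes with the rank of $N$.

Our second contribution is an explicit criterion in low dimension. For $n\le3$,
the only requirement beyond \eqref{eq:M} is a continuous real solution of the
right sign on the cube $[-1,1]^n$. For $n=4$ this is no longer enough.

Section~\ref{sec:prel} fixes notation and states the problem.
Section~\ref{sec:exist} obtains polynomial controllers from continuous ones, and
Section~\ref{sec:decide} decides whether continuous ones exist.
Section~\ref{sec:low} proves the criterion for $n\le3$. Section~\ref{sec:two}
treats two plants, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prel}

We recall the algebraic setting, with short proofs of the known facts that we
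need, and then formulate the problem.

\subsection{Stable Matrices and Coprime Pairs}

Let $z=(z_1,\dots,z_n)$ and $X=\{z\in\CC^n: |z_i|\le1\text{ for all }i\}$. A real
rational function is \emph{stable} if it can be written with a denominator that
has no zero in $X$. A matrix is stable if its entries are. A \emph{plant} is a
matrix $P\in\RR(z)^{m\times l}$, and its \emph{graph} is the column space of
$\binom IP$ over $\RR(z)$. Norms of matrices are operator norms.

\begin{definition}
A matrix $C\in\RR(z)^{l\times m}$ \emph{stabilizes} $P$ if $\det(I+CP)\not\equiv0$
and the closed-loop matrix
\[
\Pi(P,C)=\binom IP(I+CP)^{-1}\begin{pmatrix}I&C\end{pmatrix}
\]
is stable. The plant is \emph{strongly stabilizable} if $C$ can be chosen stable.
\end{definition}

\begin{definition}
A \emph{coprime pair} $(D,N)$ consists of real polynomial matrices of sizes
$l\times l$ and $m\times l$ such that $M=\binom DN$ has rank $l$ at every point of
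$X$. It \emph{represents} $P$ if $N=PD$.
\end{definition}

If $(D,N)$ represents $P$, then $M=\binom IP D$, so $\det D\not\equiv0$. We do not
require $\det D\not\equiv0$ of a general coprime pair.

\begin{lemma}\label{lem:frame}
Let $\Pi$ be a stable idempotent matrix of rank $k$. There is a real polynomial
matrix $F$ with $k$ columns such that $\Pi F=F$ and $F$ has rank $k$ on $X$.
\end{lemma}
\begin{proof}
The rank of $\Pi(z)$ equals its trace, so it is $k$ on $X$. If idempotents
$\Pi',\Pi''$ satisfy $\|\Pi'-\Pi''\|<1$, then $\Pi''$ is injective on the range of
$\Pi'$. Let the columns of $F_0$ be a real basis of the range of $\Pi(0)$. By
uniform continuity, for large $p$ the stable matrix
$\Pi(z)\Pi(\frac{p-1}pz)\cdots\Pi(\frac1pz)F_0$ has rank $k$ on $X$. Multiply it
by a common denominator without zeros in $X$.
\end{proof}

Choose a nonzero polynomial $d$ such that $dP$ is polynomial, and put
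$M'=d\binom IP$. The \emph{reduced minors} $b_J$ of $P$ are the maximal minors of
$M'$ divided by their greatest common divisor. Here $J$ ranges over the sets of
$l$ rows.

\begin{lemma}[cf.\ \cite{Sule94,Lin98,Quadrat06}]\label{lem:coprime}
The following are equivalent, and they hold if some controller stabilizes $P$.
\begin{enumerate}
\item[(a)] The graph of $P$ is the range of a stable idempotent matrix.
\item[(b)] Some coprime pair represents $P$.
\item[(c)] The reduced minors of $P$ have no common zero in $X$.
\end{enumerate}
If $P$ has rational coefficients, the pair in (b) can be chosen with rational
coefficients.
\end{lemma}
\begin{proof}
If $C$ stabilizes $P$, then $\Pi(P,C)$ witnesses (a). Lemma~\ref{lem:frame} gives
(a)$\Rightarrow$(b).

Assume (b). The maximal minors of $M$ are $rb_J$ for a single rational function
$r$. Since the $b_J$ have no common factor, $r$ is a polynomial, and (c) follows.

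Assume (c). By the polydisc Nullstellensatz \cite{BMRS04}, some real polynomial
combination $s=\sum h_Jb_J$ has no zero in $X$. For $b_J\not\equiv0$, let $M'_J$ be
the submatrix of $M'$ with rows $J$. By Cramer's rule, $F_J=b_JM'(M'_J)^{-1}$ is
polynomial. Its columns lie in the graph, and $F_Jw_J=b_Jw$ for every $w$ in the
graph. So $w\mapsto s^{-1}\sum h_JF_Jw_J$ witnesses (a).

Finally, in bounded degree the equation $N=PD$ defines a rational linear space,
and coprimeness is an open condition on it.
\end{proof}

\begin{proposition}\label{prop:unit}
Let $M=\binom DN$ be a coprime pair representing $P$. Let $L=A\,(I\ \ C)$ be
stable, where $A$ is invertible over $\RR(z)$. If $LM$ is invertible on $X$, then
$C$ stabilizes $P$. The converse holds if $L$ has a stable right inverse. In
particular, a stable $C$ stabilizes $P$ if and only if $D+CN$ is invertible on
$X$.
\end{proposition}
\begin{proof}
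We have $LM=A(I+CP)D$, and hence $\Pi(P,C)=M(LM)^{-1}L$. This gives the first
claim. Conversely, if $\Pi(P,C)$ is stable and $L$ has a stable right inverse,
then $M(LM)^{-1}$ is stable. Near each point of $X$ the matrix $M$ has a
holomorphic left inverse, so $(LM)^{-1}$ extends holomorphically to that point.
\end{proof}

\subsection{Problem Description}

Put $\sigma(z)=\bar z$ and $F^\sigma(z)=\overline{F(\bar z)}$. A set $Y$ is
\emph{invariant} if $\sigma Y=Y$. A matrix function $F$ on such a set is
\emph{invariant} if $F^\sigma=F$. Stable matrices are invariant, and invariant
functions are real at real points. Fix a coprime pair $(D,N)$.

\begin{definition}
A \emph{solution} on $Y\subset\CC^n$ is a continuous map $C:Y\to\CC^{l\times m}$
such that $D+CN$ is invertible at every point of $Y$.
\end{definition}

By Lemma~\ref{lem:coprime} and Proposition~\ref{prop:unit}, strong stabilization
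reduces to the following problem.

\begin{problem}\label{prob:main}
Given a coprime pair with rational coefficients, decide whether it has a stable
solution on $X$, and find one if it does.
\end{problem}

We shall use a group action on solutions. For $z\in\CC^n$ let
\[
E_z=\{C\in\CC^{l\times m}:\det(D+CN)\ne0\},\qquad
\Gamma_z=\{G\in\CC^{l\times m}:\det(I+GN)\ne0\},
\]
where $D$ and $N$ are evaluated at $z$. Define
\[
G*H=G+H+GNH,\qquad C\cdot G=C+(D+CN)G .
\]
Then
\begin{equation}\label{eq:mult}
I+(G*H)N=(I+GN)(I+HN),\qquad D+(C\cdot G)N=(D+CN)(I+GN),
\end{equation}
and $(C\cdot G)\cdot H=C\cdot(G*H)$. Thus $(\Gamma_z,*)$ is a group with unit $0$
and inverse $G^{-}=-(I+GN)^{-1}G$. It acts simply transitively on $E_z$, because
\begin{equation}\label{eq:quot}
C'=C\cdot G\iff G=(D+CN)^{-1}(C'-C).
\end{equation}
Both operations commute with $F\mapsto F^\sigma$.

The product $(G,H)\mapsto GNH$ is associative, and $*$ is the multiplication of
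the elements $1+G$ in the unital extension of this algebra. We therefore have the
series
\[
\exp_N W=\sum_{k\ge1}\frac{W(NW)^{k-1}}{k!},\qquad
\log_N G=\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\,G(NG)^{k-1}.
\]
They are mutually inverse near $0$. Moreover $\log_N(G^-)=-\log_NG$ for small $G$,
and $I+(\exp_NW)N=e^{WN}$ for all $W$.

\section{Existence of a Stable Controller}\label{sec:exist}

The aim of this section is to replace a continuous solution by a polynomial one.
Over $\CC$ this follows from Gromov's Oka principle, but the solution obtained in
that way need not have real coefficients. We therefore grow the set on which an
invariant solution is holomorphic, starting from the real cube and adding one
imaginary direction at a time. Each step uses the Oka principle on one half of the
new set, reflects the result to the other half, and joins the two halves by a
symmetric form of Cartan's lemma (Lemmas~\ref{lem:split} and~\ref{lem:step}).

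\begin{theorem}\label{thm:exist}
For a coprime pair, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a stable solution on $X$.
\item[(ii)] There is an invariant solution on $X$.
\item[(iii)] There is a solution on $X$ with entries in $\QQ[z]$.
\end{enumerate}
\end{theorem}

The main tool is the following special case of the Oka principle.

\begin{theorem}[Gromov \cite{Gromov89}; see \cite{FP02} and
{\cite[Theorem 6.2.2]{Forstneric17}}]\label{thm:gromov}
Let $\UU\subset\CC^n$ be an open polydisc, and let
$\mathcal E\subset\UU\times\CC^q$ be an open set that projects onto $\UU$. Suppose
there is a holomorphic map $\mathfrak s:\mathcal E\times\CC^q\to\mathcal E$ over
$\UU$ such that, for each $p\in\mathcal E$, we have $\mathfrak s(p,0)=p$ and
$\mathfrak s(p,\cdot)$ is a submersion into the fibre at $0$. Let $K\subset\UU$ be
compact and convex, let $C_0$ be a continuous section that is holomorphic near
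$K$, and let $\epsilon>0$. Then there is a homotopy of sections $C_t$,
$0\le t\le1$, such that $C_1$ is holomorphic on $\UU$ and $\|C_t-C_0\|<\epsilon$
on $K$ for all $t$.
\end{theorem}

It applies to $\mathcal E=\{(z,C):z\in\UU,\ C\in E_z\}$ whenever a solution exists
on $\UU$. Indeed, take $\mathfrak s((z,C),W)=(z,C\cdot\exp_NW)$. Its derivative in
$W$ at $0$ is the bijection $W\mapsto(D+CN)W$.

For $0\le k\le n$ put
\[
X_k=\{z\in X:\im z_1=\dots=\im z_k=0\},
\]
so that $X_0=X$ and $X_n=[-1,1]^n$. Fix $k\ge1$ and $\tau>0$. Let
$\Delta=\{|\zeta|<1+\tau\}\subset\CC$ and
$\Delta_0=\{\zeta\in\Delta:|\im\zeta|<\tau\}$, and put
\[
\Omega=\Delta_0^{\,k-1}\times\Delta^{n-k+1},\qquad
\Omega^+=\{z\in\Omega:\im z_k>-\tau\},\qquad \Omega^-=\sigma\Omega^+ .
\]
Then $\Omega=\Omega^+\cup\Omega^-$ is a neighbourhood of $X_{k-1}$, and
$\Omega^0=\Omega^+\cap\Omega^-=\Delta_0^{\,k}\times\Delta^{n-k}$ is a
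neighbourhood of $X_k$. Fix a smooth function $\theta(\zeta)\in[0,1]$ of
$\im\zeta$ such that $\theta=1$ for $\im\zeta\ge\tau/2$ and
$\theta(\zeta)+\theta(\bar\zeta)=1$. We regard $\theta$ as a function of $z_k$.

\begin{lemma}\label{lem:split}
For every $\eta>0$ there is $\eta'>0$ with the following property. If $g$ is
holomorphic on $\Omega^0$, $\sup\|g\|<\eta'$ and $g*g^\sigma=0$, then
$g*h^\sigma=h$ on $\Omega^0$ for some $h$ that is holomorphic on $\Omega^+$ with
$\sup\|h\|<\eta$.
\end{lemma}
\begin{proof}
Let $\mathcal B^+$ be the Banach space of bounded holomorphic $l\times m$ matrices
on $\Omega^+$. Let $\mathcal B^0$ be the real Banach space of bounded holomorphic
$l\times m$ matrices $a$ on $\Omega^0$ with $a^\sigma=-a$. For small
$h\in\mathcal B^+$ put
\[
\Psi(h)=\log_N\bigl(h*(h^\sigma)^-\bigr)\big|_{\Omega^0}.
\]
Applying $\sigma$ inverts $h*(h^\sigma)^-$, so $\Psi(h)\in\mathcal B^0$. The map
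$\Psi$ is smooth, $\Psi(0)=0$, and its derivative at $0$ is $h\mapsto h-h^\sigma$.

This derivative is onto. Given $a\in\mathcal B^0$, define on $\Omega$
\[
w(z)=\frac1\pi\int_{\Delta_0}
\frac{a(z_1,\dots,z_{k-1},\zeta,z_{k+1},\dots,z_n)}{z_k-\zeta}\,
\frac{\partial\theta}{\partial\bar\zeta}(\zeta)\,dA(\zeta).
\]
The function $w$ is bounded, is holomorphic in the variables other than $z_k$, and
satisfies $\partial w/\partial\bar z_k=a\,\partial\theta/\partial\bar z_k$. Hence
$a_+=(1-\theta)a+w$ and $a_-=-\theta a+w$ are bounded and holomorphic on
$\Omega^+$ and $\Omega^-$ respectively, and $a=a_+-a_-$ on $\Omega^0$. For
$h=(a_++a_-^\sigma)/2$ we obtain $h-h^\sigma=(a-a^\sigma)/2=a$.

By Graves' theorem \cite{Graves50}, a $C^1$ map between Banach spaces with
surjective derivative at a point maps each neighbourhood of the point onto a
neighbourhood of its image. For small $g$ as in the statement,
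$\log_Ng\in\mathcal B^0$. So $\log_Ng=\Psi(h)$ for a small $h$, which means that
$g=h*(h^\sigma)^-$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\UU\supset X$ be an open polydisc centred at $0$, and let $1\le k\le n$. If
some invariant solution on $\UU$ is holomorphic near $X_k$, then some invariant
solution on $\UU$ is holomorphic near $X_{k-1}$.
\end{lemma}
\begin{proof}
Let $C$ be the given solution. Choose $\tau$ so small that
$\overline\Omega\subset\UU$ and $C$ is holomorphic near the compact convex set
$K=\overline{\Omega^0}$. By compactness there are $\eta_0,c>0$ such that, if
$z\in K$ and $\|C'-C(z)\|\le\eta_0$, then $C'\in E_z$ and both $D+C'N$ and its
inverse have norm at most $c$. Choose $\eta$ with $c\eta<\eta_0/2$ and
$\eta\sup_\Omega\|N\|<1$. Take $\eta'$ from Lemma~\ref{lem:split}, and let
$\epsilon<\min(\eta_0/2,\eta'/(2c))$. Apply Theorem~\ref{thm:gromov} with $C_0=C$.

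On $\Omega^0$, both $C_1$ and $C_1^\sigma$ are within $\epsilon$ of $C$. By
\eqref{eq:quot}, $C_1^\sigma=C_1\cdot g$ with $g$ holomorphic and
$\sup\|g\|<\eta'$. Applying $\sigma$ gives $C_1=C_1\cdot(g*g^\sigma)$, so
$g*g^\sigma=0$. Let $h$ be as in Lemma~\ref{lem:split}. On $\Omega^0$ we have
\begin{equation}\label{eq:match}
(C_1\cdot h)^\sigma=C_1\cdot(g*h^\sigma)=C_1\cdot h .
\end{equation}

Define a path of solutions on $\Omega^+$ by $F_t=C_t$ for $0\le t\le1$ and
$F_t=C_1\cdot((t-1)h)$ for $1\le t\le2$. On $\Omega^0$, every $F_t$ is within
$\eta_0$ of $C$, and so is every $F_t^\sigma$. Therefore
\[
B_t=\theta F_t+(1-\theta)F_t^\sigma,\qquad 0\le t\le2,
\]
is a path of invariant solutions on $\Omega$; outside $\Omega^0$ only one term is
present. We have $B_0=C$, and $B_2$ is holomorphic by \eqref{eq:match}.

Let $\chi:\Omega\to[0,2]$ be continuous and invariant, with compact support, and
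equal to $2$ near $X_{k-1}$. The required solution is $B_{\chi(z)}(z)$ on $\Omega$
and $C$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Assume (ii).
Extend the solution continuously to $\CC^n$ and average it with its image under
$\sigma$. This gives an invariant solution $C$ on an open polydisc $\UU\supset X$
centred at $0$.

Approximate $C$ on $X_n$ by a real polynomial matrix $C'$. Let $\chi$ be an
invariant cutoff that equals $1$ near $X_n$ and is supported where $C'-C$ is
small. Then $C+\chi(C'-C)$ is an invariant solution that is holomorphic near
$X_n$.

Applying Lemma~\ref{lem:step} for $k=n,\dots,1$ gives an invariant solution that
is holomorphic near $X$. Its Taylor series at $0$ has real coefficients and
converges uniformly on $X$. Since $X$ is compact, a long enough truncation is
still a solution, and so is a close rational approximation of that truncation.
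\end{proof}

\section{Decision Procedure}\label{sec:decide}

We now decide condition (ii) of Theorem~\ref{thm:exist}. The polydisc is built up
one simplex at a time. At each stage we store one partial solution, together with
generators of a group that describes all the others up to homotopy. Extending over
the next simplex then amounts to a system of linear equations over $\ZZ$.

The determinant of $D+CN$ has constant sign on $X_n$ for every invariant solution
$C$ on $X$. Negating the first rows of $D$ and $C$ reverses this sign. It is
therefore enough to look for solutions with positive determinant on $X_n$, once
for the given pair and once with the first row of $D$ negated.

For a compact invariant $Y\subset X$, let $\Sol(Y)$ be the set of invariant
solutions on $Y$ with $\det(D+CN)>0$ on $Y\cap\RR^n$. Let $\Gamma(Y)$ be the group
of continuous invariant maps $G$ with $G(z)\in\Gamma_z$ on $Y$ and $\det(I+GN)>0$
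on $Y\cap\RR^n$. By \eqref{eq:mult} and \eqref{eq:quot}, $\Gamma(Y)$ acts simply
transitively on $\Sol(Y)$ if the latter is nonempty. Write $\pi(Y)$ for the group
of path components of $\Gamma(Y)$.

Both $\Sol(Y)$ and $\Gamma(Y)$ are open in the Banach space of continuous
invariant matrices on $Y$. By the Stone--Weierstrass theorem, matrices with
entries in $\QQ[z,\bar z]$ are dense in that space. We call them \emph{explicit}.

All sets and maps handled by the algorithm are semialgebraic and defined over the
real algebraic numbers. We use two standard algorithms for such data
\cite{BPR06}: deciding first-order statements over $\RR$, and triangulating a
compact set compatibly with finitely many subsets. In particular, if an explicit
matrix with a given first-order property exists, we can find one by enumeration.

\subsection{Filtration of the Polydisc}

Put $Z_k=\{z\in X_{k-1}:\im z_k>0\}$, so that $X_{k-1}=X_k\cup Z_k\cup\sigma Z_k$.
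Triangulate $X$ compatibly with the sets $X_k$, the sets $Z_k$, and the sets on
which $N$ has a given rank. List the open simplices contained in $X_n$, then those
in $Z_n$, then those in $Z_{n-1}$, and so on, each group in order of increasing
dimension. Call them $e_1,\dots,e_q$, and put
\[
Y_0=\emptyset,\qquad Y_j=Y_{j-1}\cup e_j\cup\sigma e_j .
\]
The closure of $Z_k$ lies in $Z_k\cup X_k$, so the boundary of $e_j$ lies in
$Y_{j-1}$. Hence each $Y_j$ is compact and invariant, and $Y_q=X$.

Fix $j$ and write $Y=Y_{j-1}$, $Y'=Y_j$ and $e=e_j$. Let $d=\dim e$, and let
$\rho$ be the rank of $N$ on $e$. There are two cases.
\begin{itemize}
\item If $e\subset\RR^n$, put $\KK=\RR$ and $\GG=\mathrm{GL}^+_\rho(\RR)$.
\item Otherwise $e\cap\sigma e=\emptyset$. Put $\KK=\CC$ and
$\GG=\mathrm{GL}_\rho(\CC)$.
\end{itemize}
In both cases $\GG$ is connected; it is trivial for $\rho=0$. An invariant map on
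$e\cup\sigma e$ is the same as a map on $e$ with entries in $\KK$, and we describe
such maps only on $e$.

Identify $e$ with $\RR^d$ by a semialgebraic homeomorphism. Let
$b_r=\{x\in\RR^d:|x|\le r\}$, and let $Y^r$ be $Y'$ with the interiors of $b_r$
and $\sigma b_r$ removed. The sets $Y^r$ are compact and decrease to $Y$, so every
neighbourhood of $Y$ in $Y'$ contains one of them. For $d=0$, the ball $b_r$ is a
point with empty boundary and $Y^r=Y$.

Over the ball $b_r$, the kernel and the image of $N$ are trivial vector bundles.
So there are continuous matrices $V$ and $W$ over $\KK$, of sizes $\rho\times m$
and $l\times\rho$, with $VNW$ invertible. This is an open condition, so
semialgebraic $V,W$ can be found by enumeration. Replacing $V$ by $(VNW)^{-1}V$,
we may assume $VNW=I_\rho$. We call $(V,W)$ a \emph{frame}. Since $N$ has rank
$\rho$, we have $N=NWVN$. Define the affine maps
\[
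\kappa(G)=I_\rho+VNGNW,\qquad \iota(T)=W(T-I_\rho)V .
\]
Direct computation gives
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa(G*H)=\kappa(G)\kappa(H),\qquad \det\kappa(G)=\det(I+GN),\\
\iota(TT')=\iota(T)*\iota(T'),\qquad \kappa(\iota(T))=T .
\end{gathered}
\end{equation}
In particular, $\kappa$ is constant on the segment from $G$ to $\iota\kappa(G)$.

\subsection{Extension over One Simplex}

\begin{lemma}\label{lem:tietze}
Let $A\subset A'$ be compact invariant subsets of $X$. Every element of the
identity component of $\Gamma(A)$ extends to an element of the identity component
of $\Gamma(A')$.
\end{lemma}
\begin{proof}
The identity component is generated by elements of arbitrarily small norm. By
Tietze's theorem and averaging under $\sigma$, such an element has a small
invariant extension $G$. Then $tG\in\Gamma(A')$ for $0\le t\le1$.
\end{proof}

\begin{lemma}\label{lem:collar}
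The restriction map $\pi(Y^r)\to\pi(Y)$ is injective.
\end{lemma}
\begin{proof}
Let $G\in\Gamma(Y^r)$ restrict to the trivial class. By Lemma~\ref{lem:tietze} we
may assume that $G=0$ on $Y$. Then $\|GN\|<1$ near $Y$. A linear homotopy to a
cutoff of $G$ makes $G$ vanish for $|x|\ge r'$, for some $r'>r$.

Choose a frame on $b_{r'}$. A second linear homotopy replaces $G$ by $\iota(T)$ on
the shell $r\le|x|\le r'$, where $T=\kappa(G)$. Extend $T$ by $I$ for
$|x|\ge r'$. The maps $x\mapsto\iota_x(T(tx))$, $1\le t\le r'/r$, vanish for
$|x|=r'$ and deform $G$ to $0$.
\end{proof}

If $\KK=\RR$, $\rho=0$ and $\det D<0$ on $e$, then $\Sol(Y')$ is empty. We call
such a simplex \emph{bad}. For any other simplex, there is a solution $R$ on $b_r$
with entries in $\KK$ such that $\det(D+RN)>0$ if $\KK=\RR$. We call it a
\emph{reference solution}.

To see that $R$ exists, consider first a single point. There $D$ is injective on
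$\ker N$, so $D|_{\ker N}$ extends to an invertible matrix over $\KK$. Every such
extension has the form $D+RN$. If $\KK=\RR$ and $\rho\ge1$, the sign of its
determinant can be chosen freely. The same $R$ works at nearby points. By
\eqref{eq:quot} and \eqref{eq:kappa}, the admissible values of $R$ thus form a
locally trivial bundle over $b_r$, with fibre $\GG$ times a vector space. The ball
is contractible, so this bundle has a section. By openness, a semialgebraic
section can be found by enumeration.

Fix $b=b_r$, a frame and a reference solution on $b$. The free homotopy classes of
maps $\partial b\to\GG$ form an abelian group $\Lambda$ under pointwise
multiplication, which we write additively. It is $\pi_{d-1}(\GG)$ for $d\ge2$, and
it is trivial for $d\le1$. For $G\in\Gamma(Y^r)$ and $C\in\Sol(Y^r)$ define
\[
\delta(G)=[\kappa(G)|_{\partial b}]\in\Lambda,\qquad
o(C)=[\kappa(H_C)|_{\partial b}]\in\Lambda,\qquad H_C=(D+RN)^{-1}(C-R).
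\]

\begin{lemma}\label{lem:ball}
\begin{enumerate}
\item[(a)] The map $\delta$ induces a homomorphism $\pi(Y^r)\to\Lambda$. The class
$o(C)$ is invariant under homotopy, and $o(C\cdot G)=o(C)+\delta(G)$.
\item[(b)] $G$ extends to an element of $\Gamma(Y')$ if and only if $\delta(G)=0$.
Likewise, $C$ extends to an element of $\Sol(Y')$ if and only if $o(C)=0$.
\item[(c)] For $T:(b,\partial b)\to(\GG,I)$, extend $\iota(T)$ by zero to $Y^r$.
Then $[T]\mapsto[\iota(T)]$ is a homomorphism from $\pi_d(\GG)$ onto the kernel of
$\pi(Y')\to\pi(Y^r)$. This kernel is central in $\pi(Y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This follows from \eqref{eq:kappa} and $H_{C\cdot G}=H_C*G$.

(b) If $G$ extends, then so does $\kappa(G)|_{\partial b}$. Conversely, let
$T:b\to\GG$ extend $\kappa(G)|_{\partial b}$, and let $\hat G$ be any continuous
extension of $G|_{\partial b}$ to $b$ with entries in $\KK$. Then
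$\hat G-\iota\kappa(\hat G)+\iota(T)$ agrees with $G$ on $\partial b$, and its
image under $\kappa$ is $T$. So it is the required extension. For $C$, apply the
same argument to $H_C$, using $C=R\cdot H_C$ on $\partial b$.

(c) The map is a homomorphism by \eqref{eq:kappa}. Let $G\in\Gamma(Y')$ represent
a class in the kernel. By Lemma~\ref{lem:tietze} we may assume that $G=0$ on
$Y^r$. A linear homotopy on $b$ then joins $G$ to $\iota(T)$, where $T=\kappa(G)$.

Now let $H\in\Gamma(Y')$. The commutator of $H$ and $\iota(T)$ vanishes on $Y^r$,
and its image under $\kappa$ is $\kappa(H)T\kappa(H)^{-1}T^{-1}$. Since $b$ is
contractible and $\GG$ is connected, $\kappa(H)|_b$ is homotopic to the constant
$I$. So this image is null-homotopic relative to $\partial b$, and the commutator
has trivial class.
\end{proof}

By Lemmas~\ref{lem:collar} and~\ref{lem:ball}(c), $\pi(Y_j)$ is a central
extension of a subgroup of $\pi(Y_{j-1})$. Hence \emph{all the groups $\pi(Y_j)$
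and $\pi(Y^r)$ are nilpotent of class at most $q$}. This lets us compute kernels
without knowing any relations in these groups.

\begin{lemma}\label{lem:kernel}
Let a group of nilpotency class at most $q$ be generated by $g_1,\dots,g_t$, and
let $\delta$ be a homomorphism from it to an abelian group. Then $\ker\delta$ is
generated by the following elements:
\begin{itemize}
\item the products $g_1^{a_1}\cdots g_t^{a_t}$, where $a$ runs over a basis of the
lattice $\{a\in\ZZ^t:\sum a_i\delta(g_i)=0\}$;
\item the left-normed commutators $[g_{i_1},\dots,g_{i_w}]$ with $2\le w\le q$.
\end{itemize}
\end{lemma}
\begin{proof}
The commutators of weight $w$ generate the $w$th factor of the lower central
series. So the second family generates the commutator subgroup, which lies in
$\ker\delta$. The first family generates the image of $\ker\delta$ in the
abelianization.
\end{proof}

It remains to compute in the homotopy groups of $\GG$. We use Brown's theorem
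\cite{Brown57}: given a finite simply connected simplicial complex and $p\ge2$,
one can compute the isomorphism type of its $p$th homotopy group, which is a
finitely generated abelian group.

\begin{lemma}\label{lem:brown}
Given $\GG$ and $p\ge1$, one can compute semialgebraic maps
$f_1,\dots,f_u:\Sph^p\to\GG$ that generate $\pi_p(\GG)$, together with the lattice
of relations among them. Given a continuous semialgebraic map $f:\Sph^p\to\GG$,
one can compute integers $a_i$ with $[f]=\sum a_i[f_i]$.
\end{lemma}
\begin{proof}
The group $\GG$ is open in the space of matrices. So two continuous semialgebraic
maps $\Sph^p\to\GG$ are homotopic exactly when there is a polynomial homotopy in
$\GG$, with rational or Gaussian rational coefficients, whose ends are joined to
the two maps by segments in $\GG$. Every true identity between homotopy classes
can therefore be confirmed by enumeration. The second claim thus follows from the
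first.

For $p=1$ the group is $\ZZ$, $\ZZ/2$ or $0$, and a plane rotation or a diagonal
phase generates it. Let $p\ge2$. Then $\pi_p(\GG)=0$ unless $\KK=\CC$ and
$\rho\ge2$, or $\KK=\RR$ and $\rho\ge3$. In these cases let $\widetilde\GG$ be
$\mathrm{SU}(\rho)$ or $\mathrm{Spin}(\rho)$ respectively. It is a compact simply
connected semialgebraic set, with a polynomial map to $\GG$ that induces an
isomorphism on $\pi_p$. Triangulate $\widetilde\GG$.

Enumerate the finite lists of simplicial maps to $\widetilde\GG$ from iterated
barycentric subdivisions of the boundary of a $(p+1)$-simplex. Attaching cones
along a list gives a simply connected finite complex. Its $p$th homotopy group is
the quotient of $\pi_p(\widetilde\GG)$ by the classes in the list. Brown's
algorithm therefore recognizes the generating lists, and one exists by simplicial
approximation.

Finally, enumerate relations among these generators until the quotient of $\ZZ^u$
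by the relations found has the isomorphism type of $\pi_p(\widetilde\GG)$. A
surjection between isomorphic finitely generated abelian groups is injective, so
at that point no relation is missing.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} combines these steps. Powers and products of the $G_i$
are taken with respect to $*$. In lines~\ref{l:newC} and~\ref{l:newG}, we certify
that an explicit matrix is homotopic to a given one by checking that the segment
between them stays in the relevant open set.

\begin{algorithm}[ht]
\caption{Deciding whether $\Sol(X)\neq\emptyset$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a coprime pair $(D,N)$ with rational coefficients
\STATE compute $e_1,\dots,e_q$; set $C\gets0$; let the list $(G_i)$ be empty
\FOR{$j=1,\dots,q$}
\STATE if $e_j$ is bad, return \textbf{no}\label{l:bad}
\STATE find an integer $r\ge1$ with $C\in\Sol(Y^r)$ and all $G_i\in\Gamma(Y^r)$
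\label{l:r}
\STATE find a frame and a reference solution on $b_r$; compute $o(C)$ and all
$\delta(G_i)$
\STATE solve $o(C)+\sum a_i\delta(G_i)=0$ in integers $a_i$; if impossible, return
\textbf{no}\label{l:solve}
\STATE replace $C$ by an explicit element of $\Sol(Y_j)$ that is homotopic on
$Y^r$ to $C\cdot\prod_iG_i^{a_i}$\label{l:newC}
\STATE replace $(G_i)$ by explicit elements of $\Gamma(Y_j)$ that lift the
generators of $\ker\delta$ from Lemma~\ref{lem:kernel}, together with explicit
representatives of $[\iota(T)]$ for generators $[T]$ of $\pi_d(\GG)$\label{l:newG}
\ENDFOR
\STATE return \textbf{yes}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Soundness and completeness]\label{thm:alg}
Algorithm~\ref{alg:main} terminates. It returns \textbf{yes} if and only if
$\Sol(X)\ne\emptyset$.
\end{theorem}
\begin{proof}
We show that after round $j$ we have $C\in\Sol(Y_j)$, and that the classes of the
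$G_i$ generate $\pi(Y_j)$. This is trivial for $j=0$. Assume it for $j-1$.

The answer in line~\ref{l:bad} is correct. Explicit matrices are defined on all of
$X$, and the conditions in line~\ref{l:r} hold near $Y$. So a suitable $r$ exists.
The $G_i$ generate $\pi(Y)$, and by Lemma~\ref{lem:collar} they also generate
$\pi(Y^r)$.

Every element of $\Sol(Y^r)$ has the form $C\cdot G$. By Lemma~\ref{lem:ball}(a),
the values of $o$ on $\Sol(Y^r)$ are therefore exactly the elements
$o(C)+\sum a_i\delta(G_i)$. By Lemma~\ref{lem:ball}(b), the equation in
line~\ref{l:solve} is solvable if and only if $\Sol(Y_j)\ne\emptyset$. In
particular, if it is unsolvable then $\Sol(X)=\emptyset$. Lemma~\ref{lem:brown}
turns the equation into a linear system over $\ZZ$, so we can decide it. The same
lemma gives the lattice needed in Lemma~\ref{lem:kernel}. It also gives the maps
$T$, after we translate the generators to base them at $I$ and compose with the
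collapse of $\partial b$. For $d=0$ no $T$ is needed.

The extensions sought in lines~\ref{l:newC} and~\ref{l:newG} exist by
Lemma~\ref{lem:ball}(b). Explicit matrices are dense, so the searches terminate.
By Lemma~\ref{lem:ball}(b) and~(c), the new list generates $\pi(Y_j)$. This
completes the induction, and the case $j=q$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Test condition (c) of Lemma~\ref{lem:coprime}. If it fails, no controller
stabilizes $P$. Otherwise, find by enumeration a coprime pair with rational
coefficients that represents $P$. Run Algorithm~\ref{alg:main} on this pair, and
again with the first row of $D$ negated. By Proposition~\ref{prop:unit} and
Theorems~\ref{thm:exist} and~\ref{thm:alg}, $P$ is strongly stabilizable exactly
when one of the runs returns \textbf{yes}. In that case
Theorem~\ref{thm:exist}(iii) guarantees that enumerating $\QQ[z]^{l\times m}$
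finds a solution.
\end{proof}

\section{An Explicit Criterion in at Most Three Variables}\label{sec:low}

Example~\ref{ex:two} fails because of its behaviour at real points. We show that
in low dimension this is the only way in which \eqref{eq:M} can be insufficient.

\begin{theorem}\label{thm:low}
Let $n\le3$, and let the coprime pair $(D,N)$ represent $P$. Then $P$ is strongly
stabilizable if and only if there are a polynomial $s$ as in \eqref{eq:M} and a
continuous map $C:[-1,1]^n\to\RR^{l\times m}$ such that
\[
\det(D+CN)/s>0\quad\text{on }[-1,1]^n .
\]
\end{theorem}

The proof uses a special case of the vanishing theorem for Runge pairs, due to
Andreotti and Narasimhan \cite{AN62} and, for arbitrary singularities, to
Col\c toiu and Mihalache \cite{CM86}; see also \cite{Hamm86}.

\begin{theorem}\label{thm:runge}
Let $\Sigma\subset\CC^n$ be a complex algebraic set of dimension at most $p$, and
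let $\Omega'\subset\Omega$ be convex open sets. Then
$\Hh_i(\Sigma\cap\Omega,\Sigma\cap\Omega';\ZZ)$ is zero for $i>p$ and torsion-free
for $i=p$.
\end{theorem}

Let $K\subset X$ be compact, convex and semialgebraic. Apply the theorem to the
$\epsilon$-neighbourhoods of $X$ and $K$. The homology groups are finitely
generated, because the sets are semialgebraic. The universal coefficient theorem
and the continuity of \v Cech cohomology as $\epsilon\to0$ give
\begin{equation}\label{eq:vanish}
\Hh^i(\Sigma\cap X,\Sigma\cap K;\Lambda)=0\quad
\text{for }i>p\text{ and every abelian group }\Lambda .
\end{equation}

Fix $s$ as in \eqref{eq:M}, and let $\Sigma_j=\{z\in X:\rank N(z)\le j\}$. Every
minor other than $\alpha_0$ contains a row of $N$. Hence $\det(D+CN)=\det D=s$ on
$\Sigma_0$, whatever $C$ is. A \emph{normalized solution} on a closed set
$A\subset X$ is a pair of continuous maps $(C,\varphi)$ such that
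\[
\det(D+CN)=s\,e^{\varphi}\ \text{ on }A,\qquad
\varphi=0\ \text{ on }A\cap\Sigma_0 .
\]
No invariance is required here.

\begin{lemma}\label{lem:extend}
Let $n\le3$, and let $K\subset X$ be compact, convex and semialgebraic. Every
normalized solution on $K$ extends to a normalized solution on $X$.
\end{lemma}
\begin{proof}
First extend to $K\cup\Sigma_0$, using Tietze's theorem for $C$ and setting
$\varphi=0$ on $\Sigma_0$. Suppose that the pair is defined on
$A=K\cup\Sigma_{j-1}$, where $j\ge1$ and $\Sigma_{j-1}\ne X$. We extend it to
$A'=K\cup\Sigma_j$.

Extend $C$ and $\varphi$ continuously to $A'$. Near $A$, the quotient
$\det(D+CN)/(se^\varphi)$ is close to $1$. Adding its principal logarithm to
$\varphi$ gives a normalized solution near $A$. Triangulate $(A',A)$, and choose a
small closed polyhedral neighbourhood $A^+$ of $A$ that deformation retracts onto
$A$. Let $B$ be the closure of $A'\setminus A^+$, and let $B_0=B\cap A^+$.

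On $B$ the rank of $N$ is $j$. Locally on $B$, choose a normalized solution
$(R,\psi)$ and a frame over $\CC$. Send a pair $(C,\varphi)$ to
$(\kappa(H_C),\varphi-\psi)$ and $H_C-\iota\kappa(H_C)$. This shows that the values
of normalized solutions form a locally trivial bundle over $B$, whose fibre is a
vector space times
\[
\mathcal F=\{(T,t)\in\mathrm{GL}_j(\CC)\times\CC:\det T=e^t\}
\cong\mathrm{SL}_j(\CC)\times\CC .
\]
The space $\mathcal F$ is $2$-connected. Changing $(R,\psi)$ acts on $\mathcal F$
by a left translation. Changing the frame replaces $VN$ and $NW$ by $gVN$ and
$NWg^{-1}$ for some $g\in\mathrm{GL}_j(\CC)$, so it acts by conjugation. Both
operations are homotopic to the identity. Thus the obstructions to extending our
section from $B_0$ to $B$ have constant coefficients, and they lie in
\[
\Hh^i(B,B_0;\pi_{i-1}\mathcal F)\cong\Hh^i(A',A;\pi_{i-1}\mathcal F),
\qquad i\ge4 .
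\]

The sets $\Sigma_j$ and $\Sigma_{j-1}$ are cut out of $X$ by algebraic sets of
dimension at most $3$ and at most $2$ respectively. By excision and
\eqref{eq:vanish}, the outer terms of the exact sequence
\[
\Hh^{i-1}(A,K;\Lambda)\to\Hh^i(A',A;\Lambda)\to\Hh^i(A',K;\Lambda)
\]
vanish for $i\ge4$. So all the obstructions vanish, and induction on $j$ finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
If $P$ is strongly stabilizable, take a polynomial solution $C$ from
Theorem~\ref{thm:exist} and put $s=\det(D+CN)$.

Conversely, the given $C$ and the real logarithm of $\det(D+CN)/s$ form an
invariant normalized solution on $X_n$. Suppose that we have an invariant
normalized solution on $X_k$. Extend it by Lemma~\ref{lem:extend}, restrict the
extension to $X_k\cup Z_k$, and define it on $\sigma Z_k$ by reflection. This
gives an invariant normalized solution on $X_{k-1}$. After $n$ steps we have an
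invariant solution on $X$, and Theorem~\ref{thm:exist} applies.
\end{proof}

The bound on $n$ cannot be raised.

\begin{example}\label{ex:four}
Let $n=4$, $p(\zeta)=4\zeta^2+2$ and
\[
D=\begin{pmatrix}-p(z_1)&p(z_3)\\ p(z_4)&p(z_2)\end{pmatrix},\qquad
f=1-\det D,\qquad N=fI_2 .
\]
This is a coprime pair with $\det D(0)\ne0$. Condition \eqref{eq:M} holds with
$s=1$, since
\[
\det D+f^2+D_{11}(fD_{22})-D_{12}(fD_{21})=1 .
\]
On the real cube we have $f\ge9$, and $C=(I-D)/f$ gives $D+CN=I$ there. So both
conditions of Theorem~\ref{thm:low} hold.

On the closed unit disc, the function $w(\zeta)=\frac i2\sqrt{2-\zeta}$ is
continuous and satisfies $|w|<1$ and $p(w(\zeta))=\zeta$. For $(a,b)$ in the
closed unit ball of $\CC^2$, the point $z=(w(-a),w(\bar a),w(-\bar b),w(b))$ lies
in $X$, and
\[
D(z)=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\qquad
f(z)=1-|a|^2-|b|^2 .
\]
For any solution $C$ on $X$, the first column of $D+CN$ would map this ball to
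$\CC^2\setminus\{0\}$ and be the identity on its boundary. This is impossible.
Hence the plant $ND^{-1}$ has no stable stabilizing controller, not even one with
complex coefficients.
\end{example}

\section{Application to Simultaneous Stabilization}\label{sec:two}

The reduction of Vidyasagar and Viswanadham \cite{VV82} from two plants to one can
be made effective in our setting. The common controller below is not required to
be stable.

\begin{theorem}\label{thm:two}
There is an algorithm that, given $n$ and $P_0,P_1\in\QQ(z)^{m\times l}$, decides
whether a single controller stabilizes both plants, and computes one if so.
\end{theorem}
\begin{proof}
If condition (c) of Lemma~\ref{lem:coprime} fails for either plant, the answer is
negative. Otherwise, find coprime pairs $M_i=\binom{D_i}{N_i}$ with rational
coefficients that represent the $P_i$. Let $\Pi$ be a stable idempotent onto the
graph of $P_0$. Lemma~\ref{lem:frame}, applied to $I-\Pi$, gives a polynomial
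matrix $F$ such that $T=(M_0\ \ F)$ is invertible on $X$. By openness we can find
such an $F$ with rational coefficients. Put
\[
\binom DN=\adj(T)\,M_1 .
\]
This is a coprime pair. We claim that it has a stable solution if and only if the
two plants have a common stabilizing controller. The theorem then follows from
Theorems~\ref{thm:exist} and~\ref{thm:alg}.

Suppose that $C$ is a solution with entries in $\QQ[z]$. Put
$L=(I\ \ C)\adj(T)$ and write $L=(A\ \ B)$. Both $LM_0=(\det T)I$ and $LM_1=D+CN$
are invertible on $X$. They remain so if we add a small rational multiple of $I$
to $A$, and in this way we can ensure that $\det A\not\equiv0$. By
Proposition~\ref{prop:unit}, $A^{-1}B$ stabilizes both plants.

Conversely, let $C'$ stabilize both plants. Let $M_0^+$ consist of the first $l$
rows of $T^{-1}$, so that $M_0^+M_0=I$. The matrix
\[
L=M_0^+\,\Pi(P_0,C')=D_0^{-1}(I+C'P_0)^{-1}(I\ \ C')
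\]
is stable and satisfies $LM_0=I$. By Proposition~\ref{prop:unit}, $LM_1$ is
invertible on $X$. Now $LT=(I\ \ C)$ with $C=LF$ stable, and
$D+CN=(\det T)\,LM_1$. So $C$ is a stable solution.
\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that strong stabilizability of a real multidimensional plant is a
topological property of a coprime fraction, and that it is decidable for any
number of variables, inputs and outputs. Simultaneous stabilizability of two
plants is decidable as well. The minor condition is insufficient from two
variables on. Together with solvability on the real cube, it gives an exact
criterion in up to three variables, but not in four.

Our procedure relies on enumeration and on the computation of homotopy groups. We
prove no explicit bound on its running time or on the degree of the controller.
Finding such bounds, and a practical implementation of Theorem~\ref{thm:low}, are
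natural next steps.

\end{document}
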